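# A short proof of the Bunke–Ludewig symmetry-breaking theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Ludewig identified the K-theory sequence of a Toeplitz-type extension of equivariant Roe algebras with a fibre sequence defined in coarse homotopy theory. We give a simpler proof, in the same generality and at the level of spectra. The Roe algebra and the category defining coarse K-homology are full corners of one C\*-category. Once this is observed, the theorem follows from one strictly commutative diagram.

## 1. Introduction

Let a group $G$ act on a space $X$, and let $Z\subseteq X$ be invariant under a subgroup $K$. Compressing $G$-invariant operators to $Z$ gives an extension of Roe algebras. The main theorem of [BL] (Theorems 1.2 and 3.4 there) identifies its K-theory fibre sequence with one built from restriction to $K$ and the coarse Mayer–Vietoris boundary.

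**Previous work.** Kubota [Ku] and Ewert–Meyer [EM] used the coarse Mayer–Vietoris boundary as a bulk–edge map. For trivial $K$, Ludewig and Thiang constructed the extension [LT1, §2]. For cocompact actions on manifolds, they also identified its boundary map on K-groups [LT2, §§1.2–1.3].

The only proof of the general theorem that I know is that of [BL]. It builds a second Mayer–Vietoris boundary from Roe algebras and compares it with the boundary of the extension through a three-row diagram. It then transports the result to coarse K-homology by a commutative cube. That step uses the Bunke–Engel comparison theorem [BE1, Theorem 6.1] and its naturality, for spaces, big families and quotients. The comparison theorem in turn rests on a technical result about sums of locally finite subspaces [BE1, §3].

**What is new.** The proof below needs no Mayer–Vietoris sequence of Roe algebras and no comparison of boundary maps. It uses neither [BE1, Theorem 6.1] nor any result of [BL].

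We work in a category containing *all* controlled Hilbert spaces. The comparison we need then follows from an elementary factorization (Lemma 2). It is induced by inclusions, so its naturality is automatic. The extension itself comes from a one-line estimate (Lemma 1).

The method is the linking-algebra trick of Brown–Green–Rieffel [BGR]; see also the weak Morita equivalences of [BE3]. Cutting a subspace along a partition, as in Lemma 2, is borrowed from [BE1, §3]. Mapping the extension to the sequence of the pair $(Z,\partial Z)$ goes back to [LT2] and is also done in [BL].

## 2. Setting and statement

Let $G$ be a countable group, $K\le G$ a subgroup, and $X$ a $G$-bornological coarse space. The letter $\Gamma$ stands for $G$ or $K$. The letter $U$ denotes a symmetric $G$-invariant entourage containing the diagonal; these are cofinal among all entourages. We write $\mathbb K$ for the K-theory spectrum of a possibly non-unital C\*-category. As in [BE2, BE3], Hilbert spaces belong to a fixed universe.

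### Modules and operators

A *$\Gamma$-module* is a Hilbert space $M=\bigoplus_{x\in X}M_x$, separable over bounded sets, with a unitary $\Gamma$-action satisfying $\gamma M_x=M_{\gamma x}$. Let $\chi_S$ be the projection onto the summands indexed by $S\subseteq X$. The module *lives on* $S$ if $\chi_S=1$. It is *locally finite* if $\chi_B$ has finite rank for every bounded $B$.

A bounded operator $a$ between modules is

- *supported in* $S$ if $a=\chi_Sa\chi_S$;
- *controlled* if, for some $U$, we have $\chi_xa\chi_y=0$ whenever $(x,y)\notin U$;
- *admissible* if it is equivariant and controlled, and $\chi_Ba$ and $a\chi_B$ have finite rank for every bounded $B$.

Thickenings of bounded sets are bounded. Hence an equivariant controlled operator to or from a locally finite module is admissible.

Let $\mathcal W$ be an upward directed family of $\Gamma$-invariant subsets of $X$; a single subset counts as a family. Let $\mathbf C^\Gamma(\mathcal W)$ be the C\*-category of locally finite modules living on some member of $\mathcal W$. Its morphisms are the norm limits of equivariant controlled operators. Coarse K-homology is
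$$K\mathcal X^\Gamma(\mathcal W)=\mathbb K\,\mathbf C^\Gamma(\mathcal W).$$
For a single subset this is the definition [BE1, §5]. For a family it is the usual colimit over the members, by (K1) below.

Fix a $G$-module $H$. The *Roe algebra* $C^\Gamma(\mathcal W)$ is the closure of the admissible operators on the $\Gamma$-module $H$ that are supported in some member of $\mathcal W$. Remark 1 checks that this agrees with the convention of [BL].

### Hypotheses

We use only the following consequences of the notions of very proper space [BE1, Definition 3.7], ample module [BE1, Definition 4.1] and wide subset [BL, Definition 3.2]. Let $Y\subseteq X$ be $\Gamma$-invariant.

- If $Y$ is *very proper*, there is a $\Gamma$-map $\pi:Y\to Y$, close to the identity, whose image meets each bounded set in a finite set. Indeed, the definition provides an equivariant, uniformly bounded partition of $Y$ such that each bounded set meets finitely many parts and each part contains a point fixed by its stabilizer. Choose these points equivariantly and collapse each part to its point. Such a map for $G$ is also one for $K$.
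- If $\chi_YH$ is *ample* over $Y$, every locally finite $\Gamma$-module living on $Y$ has an equivariant controlled isometry into $\chi_YH$.
- If $Z$ is *wide*, then for every $U$ and $x\in X$ there is $g\in G$ with $gx\notin U[X\setminus Z]$.

### The two sequences

Let $Z\subseteq X$ be $K$-invariant, and put
$$P=\chi_Z,\qquad \mathcal Y=\bigl(U[X\setminus Z]\bigr)_U,\qquad \partial Z=\bigl(Z\cap U[X\setminus Z]\bigr)_U .$$
On the analytic side, $T=C^{G,K}(X,Z)$ is the C\*-subalgebra of $C^K(Z)$ generated by $C^K(\partial Z)$ and $PC^G(X)P$.

On the homotopy-theoretic side there is the Mayer–Vietoris fibre sequence
$$K\mathcal X^K(\partial Z)\to K\mathcal X^K(Z)\oplus K\mathcal X^K(\mathcal Y)\xrightarrow{\,i+j\,}K\mathcal X^K(X).\tag{1}$$
There is also the restriction map $c:K\mathcal X^G(X)\to K\mathcal X^K(X)$. It is the transfer, which pulls a module back along $G\times_KX\to X$, followed by the induction equivalence, which keeps the sheet $\{[1,x]:x\in X\}$. Thus $c$ is induced by the forgetful functor $\mathbf C^G(X)\to\mathbf C^K(X)$ [BE2, Corollary 10.5 and Remark 10.6]. This description is also used in [BL].

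The *symmetry-breaking sequence* of [BL, §2] is the base change of (1) along $c$:
$$K\mathcal X^K(\partial Z)\to K\mathcal X^{G,K}(X,Z)\to K\mathcal X^G(X).\tag{2}$$
This defines its middle term. Its boundary map is $r=\delta^{MV}\circ c$, where $\delta^{MV}$ is the boundary map of (1).

**Theorem** (Bunke–Ludewig). *Let $X$ be very proper for $G$, and let $Z$ be wide and very proper for $K$. Let the $G$-module $H$ be ample over $X$, and the $K$-module $PH$ ample over $Z$.*

*(a) There is an exact sequence*
$$0\to C^K(\partial Z)\to T\xrightarrow{\ \sigma\ }C^G(X)\to0\tag{3}$$
*with $\sigma(PaP)=a$ for all $a\in C^G(X)$.*

*(b) The K-theory fibre sequence of (3) is canonically equivalent to (2). In particular, the long exact sequences are isomorphic, and the boundary map of (3) corresponds to $r$.*

These hypotheses are the standing set-up of [BL, §3]. There $Z$ is assumed "nice" in order to make it very proper, and the ampleness of $PH$ is recorded before the theorem. See also Remark 3.

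### Facts about K-theory

We use two general facts.

**(K1)** The functor $\mathbb K$ extends the K-theory of C\*-algebras, viewed as one-object categories. It preserves filtered colimits. For a closed ideal $\mathbf J\subseteq\mathbf D$, it sends $\mathbf J\to\mathbf D\to\mathbf D/\mathbf J$ to a fibre sequence [BE3, §14].

**(K2)** Let $\mathbf D_0\subseteq\mathbf D$ be a full subcategory. If the morphisms that factor through objects of $\mathbf D_0$ are dense in each morphism space of $\mathbf D$, then $\mathbb K\mathbf D_0\to\mathbb K\mathbf D$ is an equivalence.

Fact (K2) is ordinary Morita invariance. Naturally for inclusions, $\mathbb K\mathbf D$ is the K-theory of the matrix C\*-algebra $\overline{\bigoplus_{M,N}\mathbf D(M,N)}$ ([J]; [BE3, §14]). The matrix algebra of $\mathbf D_0$ is the corner cut out by a multiplier projection, and the density hypothesis makes this corner full. The inclusion of a full corner in any C\*-algebra is a K-theory isomorphism ([Ex]; [WY, §2.7]).

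## 3. Proof

### Step 1. The extension

Write $A=C^G(X)$, $I=C^K(\partial Z)$ and $J=C^K(\mathcal Y)$. Then $A$ is a C\*-subalgebra of $C^K(X)$. The algebra $J$ is a closed ideal of $C^K(X)$, because multiplying by a controlled operator only thickens supports. Directly from the definitions, $I=PJP\subseteq J$.

**Lemma 1.** *We have $a-PaP\in J$ for all $a\in A$, and $A\cap J=0$.*

*Proof.* If $a$ is admissible and controlled by $U$, then $a-PaP$ is supported in $U[X\setminus Z]$. The first claim follows by continuity.

Now let $a\in A$ and $x\in X$, and let $b$ be supported in some $U[X\setminus Z]$. Choose $g\in G$ with $gx\notin U[X\setminus Z]$. Since $a$ is $G$-equivariant,
$$\|a\chi_x\|=\|a\chi_{gx}\|=\|(a-b)\chi_{gx}\|\le\|a-b\|.$$
If $a\in J$, the right side can be made arbitrarily small. Then $a\chi_x=0$ for all $x$, so $a=0$. ∎

The sum $A+J$ of a C\*-subalgebra and a closed ideal is a C\*-algebra. By Lemma 1 it contains $T$, and the projection $\sigma:A+J\to A$ along $J$ is a well-defined \*-homomorphism with $\sigma(PaP)=a$. So $\sigma|_T$ is onto. Its kernel is $I$, since $I\subseteq T\cap J\subseteq PJP=I$. This proves (a). By construction,
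$$t-\sigma(t)\in J\qquad\text{for all }t\in T.\tag{4}$$

### Step 2. One category with two full corners

Define a C\*-category $\mathbf D^\Gamma(\mathcal W)$ as follows. Its objects are *all* $\Gamma$-modules. Its morphisms are the norm limits of admissible operators, each supported in some member of $\mathcal W$. By definition it has the two full subcategories
$$\mathbf C^\Gamma(\mathcal W)\ \subseteq\ \mathbf D^\Gamma(\mathcal W)\ \supseteq\ C^\Gamma(\mathcal W),\tag{5}$$
the second of which has the single object $H$.

For the rest of this step, let $Y\subseteq X$ be $\Gamma$-invariant, with a map $\pi:Y\to Y$ as in §2.

**Lemma 2.** *Let $a:M\to N$ be admissible and supported in a $\Gamma$-invariant set $W\subseteq Y$. Then there are a locally finite module $L$ living on $\pi(W)$ and an admissible isometry $u:L\to\chi_WN$ such that $a=uu^*a$.*

*Proof.* For $y\in Y$ put
$$L_y=\chi_{\pi^{-1}(y)}\,aM\ \subseteq\ \chi_WN.$$
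These subspaces are mutually orthogonal, satisfy $\gamma L_y=L_{\gamma y}$, and vanish unless $y\in\pi(W)$. They are finite-dimensional, because the fibres of $\pi$ are bounded. Each bounded set contains finitely many points of $\pi(W)$, so $L=\bigoplus_yL_y$ is a locally finite module. Its inclusion $u$ into $\chi_WN$ is equivariant, and it is controlled because $\pi$ is close to the identity. Finally, $L$ contains $aM$, so $a=uu^*a$. ∎

Call $\mathcal W$ *big in $Y$* if its members lie in $Y$ and every set $Y\cap U[W]$, with $W\in\mathcal W$, lies in a member.

**Corollary 3.** *Let $\mathcal W$ be big in $Y$. Then the left inclusion in (5) is a $\mathbb K$-equivalence. If $\chi_YH$ is ample over $Y$, so is the right inclusion.*

*Proof.* By (K2), it suffices to factor each admissible $a$ supported in a member of $\mathcal W$ through the subcategory in question. Take $L$ and $u$ from Lemma 2. In the ample case, also take an equivariant controlled isometry $v:L\to\chi_YH$. Since $\mathcal W$ is big in $Y$, the module $L$ belongs to $\mathbf C^\Gamma(\mathcal W)$, and $u$ and $v$ are morphisms of $\mathbf D^\Gamma(\mathcal W)$. The formulas
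$$a=u\,(u^*a),\qquad a=(uv^*)\,(vu^*a)$$
factor $a$ through $L$ and through $H$, respectively. ∎

### Step 3. One diagram

Let $Q$ be the cofibre of $j:K\mathcal X^K(\mathcal Y)\to K\mathcal X^K(X)$. Dividing the last two terms of (1) by $K\mathcal X^K(\mathcal Y)$ gives the fibre sequence
$$K\mathcal X^K(\partial Z)\to K\mathcal X^K(Z)\to Q.\tag{6}$$
The map from (1) to (6) is the identity on fibres, so (1) is a base change of (6). Consequently (2) is the base change of (6) along
$$K\mathcal X^G(X)\xrightarrow{\,c\,}K\mathcal X^K(X)\to Q.\tag{7}$$

As in Step 1, $\mathbf D^K(\mathcal Y)$ is a closed ideal of $\mathbf D^K(X)$. Let $\mathbf Q$ be the quotient, and let
$$\rho:\mathbf D^G(X)\to\mathbf D^K(X)\to\mathbf Q$$
be the forgetful functor followed by the quotient functor. Consider the diagram
$$\begin{array}{ccccc}
I&\longrightarrow&T&\xrightarrow{\ \sigma\ }&A\\[2pt]
\big\downarrow&&\big\downarrow&&\quad\big\downarrow{\scriptstyle\,\rho|_A}\\[2pt]
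\mathbf D^K(\partial Z)&\longrightarrow&\mathbf D^K(Z)&\longrightarrow&\mathbf Q
\end{array}\tag{8}$$
in which the first two vertical arrows are the inclusions at the object $H$. By (4), it commutes strictly. The composite in each row is zero on morphisms. So it factors through the category with the same objects and only zero morphisms, and this gives the two rows compatible null-homotopies after applying $\mathbb K$.

The first part of Corollary 3 applies to $X$ for the group $G$. For the group $K$ it applies to $X$ and $\mathcal Y$, which are big in $X$, and to $Z$ and $\partial Z$, which are big in $Z$. The inclusions $\mathbf C\subseteq\mathbf D$ commute strictly with enlarging the family and with forgetting from $G$ to $K$. Together with (K1), they therefore identify (6) with $\mathbb K$ of the bottom row of (8), and (7) with $\mathbb K\rho$.

Thus (2) is the base change along $\mathbb K\rho$ of $\mathbb K$ of the bottom row. The right vertical arrow of (8) factors through $\rho$. So the universal property of base change turns (8) into a morphism from the fibre sequence $\mathbb KI\to\mathbb KT\to\mathbb KA$ to the fibre sequence (2).

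The outer components of this morphism are induced by the inclusions
$$I\subseteq\mathbf D^K(\partial Z),\qquad A\subseteq\mathbf D^G(X).$$
They are equivalences by the second part of Corollary 3. Hence the middle component is an equivalence too.

The morphism was built from $\sigma$, inclusions, a forgetful functor and a quotient functor. It involves no choices, so it is canonical. This proves (b). ∎

## 4. Remarks on conventions and hypotheses

**Remark 1 (the Roe algebras are those of [BL]).** Following [BE1, §3], Bunke and Ludewig define the Roe algebra of $Y$ as the closure of the operators $uu^*b\,vv^*$ on $\chi_YH$. Here $b$ is a norm limit of equivariant, controlled, locally compact operators, and $u,v$ are equivariant controlled isometries from locally finite modules. Approximating $b$ shows that such an operator is a limit of admissible ones. Conversely, Lemma 2 applied to an admissible $a$ and to $a^*$ gives $a=uu^*a\,vv^*$.

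The localized algebras agree as well. An element of $C^K(Z)$ supported in $W\in\partial Z$ is the limit of the compressions by $\chi_W$ of its admissible approximations.

**Remark 2 (the outer equivalences are those of [BL]).** The equivalence $\kappa$ of [BE1, §6] is defined using the category of pairs $(L,u)$, where $L$ is locally finite and $u:L\to\chi_YH$ is an equivariant controlled isometry. Let $F$ be the functor forgetting $u$. Let $E$ send $b:(L,u)\to(L',u')$ to the element $u'bu^*$ of the Roe algebra. Then $\kappa=\mathbb KF\circ(\mathbb KE)^{-1}$.

As functors to $\mathbf D^\Gamma(Y)$, $F$ and $E$ are Murray–von Neumann equivalent through the isometries $u$. They therefore induce the same map on K-theory [BE3, Proposition 17.13]. So $\kappa$ is the equivalence given by (5). For $\partial Z$, use only those $L$ that live on a member of $\partial Z$.

**Remark 3 (ampleness of $PH$ cannot be dropped).** Take $G=\mathbb Z$, $K=1$, $X=\mathbb R$ and $Z=[0,\infty)\cup(\tfrac12+\mathbb Z)$. Let $H=\ell^2(\mathbb Z)\otimes\ell^2$, living on the integers. All other hypotheses of the theorem hold. Here $C^K(\partial Z)$ is the algebra of compact operators on $PH$, so its $K_0$-group is $\mathbb Z$. But all sufficiently large members of $\partial Z$ are coarsely equivalent to a ray, so $K\mathcal X^K(\partial Z)=0$.
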